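\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\title{Square functions and the Hamming cube:\\ Gaussian comparison and converse duality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For any $n\ge1$ and any $f:\{-1,1\}^n\to\R$ we construct a function $F$ on the Gaussian line which dominates $f$ in the convex order, and whose derivative is dominated by $K|\nabla f|$, where $K$ is an absolute constant. Thus every convex Gaussian Sobolev inequality passes to the Hamming cube. For bounded gradients and test functions with convex second derivative, we obtain the comparison with constant exactly one. We also answer a question of Ivanisvili, Nazarov and Volberg: we find the extremal problem behind their two-point inequality and prove the converse of their duality with square functions. It follows that their constant is the best their method can give, and that their sufficient conditions are not necessary.
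\end{abstract}

\section{Main results}

Equip $\{-1,1\}^n$, $n\ge1$, with the uniform probability $\Prob$. Write $\E$ for the expectation and $\E_j$ for the average in $x_j$ alone. For a function $f$ on the cube put
\[
\partial_jf=f-\E_jf,\qquad |\nabla f|^2=\sum_{j=1}^n(\partial_jf)^2 .
\]
Let $\gamma$ be the standard Gaussian measure on $\R$, with density $\varphi$, and let $G$ have law $\gamma$. Throughout the paper $\Phi:\R\to\R$ is convex, $\Psi:[0,\infty)\to\R$ is convex and nondecreasing, and $R:\R\to(-\infty,\infty]$ is not identically infinite. We want to know when
\begin{equation}\label{problem}
\E\Phi(f)-\E\Psi(|\nabla f|)\le R(\E f)\qquad\text{for all }n\text{ and all }f:\{-1,1\}^n\to\R .
\end{equation}

\begin{theorem}\label{PS}
There is an absolute constant $K$ with the following property. For any $n\ge1$ and any $f:\{-1,1\}^n\to\R$ there is a nondecreasing Lipschitz function $F:\R\to\R$ such that $\int F\,d\gamma=\E f$ and
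\begin{equation}\label{ps}
\E\Phi(f)\le\int\Phi(F)\,d\gamma,\qquad \int\Psi(F')\,d\gamma\le\E\Psi(K|\nabla f|)
\end{equation}
for all $\Phi$ and $\Psi$ simultaneously.
\end{theorem}

\begin{corollary}\label{reduction}
If $\int\Phi(F)\,d\gamma-\int\Psi(|F'|)\,d\gamma\le R(\int F\,d\gamma)$ for all Lipschitz $F:\R\to\R$, then \eqref{problem} holds with $K|\nabla f|$ in place of $|\nabla f|$.
\end{corollary}

The central limit theorem carries inequalities in the opposite direction without loss. So, up to the factor $K$, problem \eqref{problem} is a problem in one real variable.

Theorem~\ref{PS} is a discrete substitute for Ehrhard's P\'olya--Szeg\H{o} principle \cite{Eh}. Particular Gaussian inequalities were brought to the cube, each by its own argument, by Talagrand \cite{Ta}, Bobkov--G\"otze \cite{BG} and Ben Efraim--Lust-Piquard \cite{BL}. Our proof is closest to \cite{Ta}: its main step is a local form of Talagrand's $L\log^{1/2}L$ inequality. The idea of deriving rearrangement estimates from a localized $L^1$ inequality goes back to Maz'ya; see Mart\'{\i}n--Milman \cite{MM} for Gauss space.

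One cannot take $K=1$. For $f=x_1$ we would have $0\le F'\le1$ and $\int F^2d\gamma\ge1$. This forces $F(z)=z$, while $\E|G|<1$. For bounded gradients, however, the loss disappears if we ask a little more of the test function. This remains true for vector valued $f$.

\begin{theorem}\label{exact}
Let $f:\{-1,1\}^n\to\R^d$ satisfy $\sum_j\partial_jf\,(\partial_jf)^{T}\le\Sigma$ at every point, where $\Sigma$ is a fixed positive semidefinite matrix. Let $\Theta\in C^2(\R^d)$ be convex, with Hessian of at most exponential growth. Assume that the restriction of $\Theta$ to every line has convex second derivative. Then
\[
\E\Theta(f)\le\E\Theta(\E f+Z),
\]
where $Z$ is a centered Gaussian vector with covariance $\Sigma$.
\end{theorem}

\begin{corollary}\label{tails}
If $f:\{-1,1\}^n\to\R$ and $|\nabla f|\le1$, then for all $p\ge3$ and $r\in\R$
\[
\E|f-\E f|^p\le\E|G|^p,\qquad \Prob(f-\E f\ge r)\le\frac{2e^3}{9}\,\Prob(G\ge r).
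\]
\end{corollary}

The first bound is sharp. The second has the sharp order $e^{-r^2/2}/r$, whereas the logarithmic Sobolev inequality gives $e^{-r^2/2}$. For linear $f$ these are the inequalities of Whittle, Eaton and Pinelis; see \cite{Ea,Pi}. Bentkus \cite{Be} obtained Gaussian tails for nonlinear $f$ under a bounded differences condition, which here means the stronger assumption $\sum_j\|\partial_jf\|_\infty^2\le1$.

\medskip

We turn to the method of Ivanisvili, Nazarov and Volberg \cite{INV}. Call $M:\R\times[0,\infty)\to(-\infty,\infty]$ \emph{admissible} if it is nonincreasing in its second variable and
\begin{equation}\label{twopoint}
2M(x,y)\ge M\big(x+a,\sqrt{a^2+(y+b)^2}\big)+M\big(x-a,\sqrt{a^2+(y-b)^2}\big)
\end{equation}
for all $x,a,b\in\R$ and $y\ge0$. An admissible $M$ with $M(x,y)\ge\Phi(x)-\Psi(y)$ and $M(x,0)\le R(x)$ proves \eqref{problem}. In \cite{INV} such functions are built by dualizing estimates for the dyadic square function. Section~3.1 of that paper asks which extremal problem has $M$ as its Bellman function, and whether the existence of $M$ is necessary for \eqref{problem}.

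Let $\mathcal F_j$ be generated by $x_1,\dots,x_j$, and put
\[
d_jf=\E[f|\mathcal F_j]-\E[f|\mathcal F_{j-1}],\qquad Sf=\Big(\sum_j(d_jf)^2\Big)^{1/2}.
\]
We call $W=(W_1,\dots,W_n):\{-1,1\}^n\to\R^n$ a \emph{lift} of $f$ if
\[
\E[W_j|\mathcal F_j]=d_jf\qquad\text{for all }j .
\]
The gradient is one lift of $f$. It turns out that \eqref{twopoint} cannot distinguish it from the others. Below, $\Phi^*$ and $R^*$ are Legendre transforms, and $\Psi^*(q)=\sup_{y\ge0}(qy-\Psi(y))$.

\begin{theorem}\label{duality}
Suppose that $t\mapsto\Psi(\sqrt t)$ is concave. The following are equivalent.
\begin{itemize}
\item[(a)] There is an admissible $M$ with $M(x,y)\ge\Phi(x)-\Psi(y)$ and $M(x,0)\le R(x)$.
\item[(b)] $\E\Phi(f)-\E\Psi(|W|)\le R(\E f)$ for all $n$, all $f$, and all lifts $W$ of $f$.
\item[(c)] $\E\Psi^*(Sg)+R^*(\E g)\le\E\Phi^*(g)$ for all $n$ and all $g:\{-1,1\}^n\to\R$.
\end{itemize}
\end{theorem}

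The implication (c)$\Rightarrow$(a) is essentially the duality of \cite{INV}. The converse says that, in this class, every two-point proof comes from a square function estimate. The equivalence of (a) and (b) holds for arbitrary obstacles that are nonincreasing in $y$, and Proposition~\ref{bellman} gives the least $M$ explicitly.

Let $T_p$ be the best constant in $T_p\,\E|f-\E f|^p\le\E|\nabla f|^p$ over all cubes. Put $p'=p/(p-1)$, and let $s_q$ be the first positive zero of ${}_1F_1(-\frac q2,\frac12,\frac{x^2}2)$. The main theorem of \cite{INV} gives $T_p\ge s_{p'}^p$ for $1<p\le2$.

\begin{corollary}\label{barrier}
Let $1\le p\le2$ and $c>0$. An admissible $M$ with $M(x,y)\ge c|x|^p-y^p$ and $M(0,0)\le0$ exists if and only if $p>1$ and $c\le s_{p'}^p$. On the other hand, $T_1>0$ and $T_p>s_{p'}^p$ for $1<p<2$. Hence, for every $1\le p<2$, the $L^p$ Poincar\'e inequality holds with a constant that no admissible function can certify.
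\end{corollary}

Han and Wang \cite{HW} recently proved that $T_1=\sqrt{2/\pi}$. Our results fall short of the corresponding goal for other exponents: we do not determine $T_p$ for $p\ne1,2$, and we do not find the best $K$.

\section{Proof of the main results}

Below, $c$ and $C$ are positive absolute constants which may change from line to line.

\subsection{A weighted two-point inequality}

Define $I:[0,1]\to\R$ by $I(\gamma(-\infty,z])=\varphi(z)$ and $I(0)=I(1)=0$. This function is concave and symmetric about $1/2$, and $II''=-1$. As $s\to0$ we have $I(s)\sim s\sqrt{2\log(1/s)}$ and $I'(s)\sim\sqrt{2\log(1/s)}$.

Apart from the constant, the next lemma follows from a one-sided version, due to Bobkov and G\"otze \cite{BG}, of Bobkov's inequality \cite{Bo}. We give a short proof in the spirit of Barthe--Maurey \cite{BM}.

\begin{lemma}\label{bobkov}
For any $u:\{-1,1\}^n\to[0,1]$ we have $I(\E u)\le\E I(u)+8\,\E\big[|\nabla u|\one_{u>0}\big]$.
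\end{lemma}

\begin{proof}
We first show that for every positive function $w$ on the cube
\begin{equation}\label{weighted}
\frac{I(\E u)^2}{\E w}\le\E\frac{I(u)^2}{w}+2\sum_{j=1}^n\E\frac{(\partial_ju)^2}{\E_jw}.
\end{equation}
Let $n=1$. We may assume that $u$ is not constant. Extend $u$ and $w$ affinely to $[-1,1]$ and put $Q=I(u)^2/w$. Since $w(t)\ge(1-|t|)w(0)$, on $(-1,1)$ we have
\[
Q''=\frac2w\Big(I'(u)u'-\frac{I(u)w'}{w}\Big)^2-\frac{2u'^2}{w}\ge-\frac{2u'^2}{(1-|t|)\,w(0)} .
\]
Therefore
\[
\frac{Q(1)+Q(-1)}2-Q(0)=\frac12\int_{-1}^1(1-|t|)Q''(t)\,dt\ge-\frac{2u'^2}{w(0)},
\]
which is \eqref{weighted}. For general $n$, apply this in the variable $x_n$, and apply the induction hypothesis to $\E_nu$ and $\E_nw$. The induction closes because, for $j<n$, the Cauchy--Schwarz inequality gives
\[
\frac{(\partial_j\E_nu)^2}{\E_j\E_nw}\le\E_n\frac{(\partial_ju)^2}{\E_jw}.
\]

Now put $N=\E I(u)$ and $D=\E[|\nabla u|\one_{u>0}]$, and take $w=I(u)+|\nabla u|\one_{u>0}+\delta$ with $\delta>0$. The function $(\partial_ju)^2/\E_jw$ has the same value at both ends of an edge in direction $j$, and it vanishes unless $u>0$ at one of them. Using $\E_jw\ge w/2$, we get
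\[
\sum_j\E\frac{(\partial_ju)^2}{\E_jw}\le4\,\E\Big[\one_{u>0}\frac{|\nabla u|^2}{w}\Big]\le4D .
\]
So \eqref{weighted} gives $I(\E u)^2\le(N+D+\delta)(N+8D)$. Let $\delta\to0$.
\end{proof}

\begin{lemma}\label{bump}
Let $k\ge1$, and let $u:\{-1,1\}^n\to[0,1]$ satisfy $\Prob(u>0)\le2^{-k}$ and $\Prob(u=1)\ge2^{-k-2}$. Then $\E[|\nabla u|\one_{u>0}]\ge c\sqrt k\,2^{-k}$.
\end{lemma}

\begin{proof}
Put $s=\E u\in[2^{-k-2},2^{-k}]$, and let $L$ be the tangent line to $I$ at $s$. Then $L\ge I$, so
\[
I(s)-\E I(u)=\E[L(u)-I(u)]\ge2^{-k-2}L(1)\ge2^{-k-2}\big(I(s)+\tfrac12I'(s)\big).
\]
The last bracket is positive and continuous on $(0,1/2]$, and it has order $\sqrt{\log(1/s)}$ near $0$. Hence it is at least $c\sqrt k$. Apply Lemma~\ref{bobkov}.
\end{proof}

\subsection{Summing over the levels}

For $k\ge1$ define
\[
t_k=t_k(f)=\min\{t:\Prob(f>t)\le2^{-k}\},\qquad \ell_k=\ell_k(f)=t_{k+1}-t_k .
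\]
Then $\Prob(f\ge t_k)>2^{-k}$, and only finitely many $\ell_k$ are nonzero.

We cannot simply truncate $f$ at each level and add the resulting inequalities, because a long edge would be counted many times. Instead we keep only some of the levels, and we use bumps in place of truncations.

\begin{lemma}\label{levels}
For any $m\ge1$ we have
\[
\sum_{k\ge m}\ell_k\sqrt k\,2^{-k}\le C\,\E\big[|\nabla f|\one_{f>t_m}\big].
\]
\end{lemma}

\begin{proof}
All indices in this proof are at least $m$. For $l\in\mathbb Z$ put $\kappa(l)=\min\{(3/2)^l,8^l\}$, so that $\kappa(l)\kappa(l')\le\kappa(l+l')$. Call $j$ \emph{good} if $\ell_j>0$ and $\ell_j\ge\kappa(j-i)\ell_i$ for all $i$.

Given $k$ with $\ell_k>0$, choose $j$ to maximize $\kappa(k-j)\ell_j$. Then $\ell_k\le\kappa(k-j)\ell_j$. Moreover $j$ is good, since for all $i$
\[
\kappa(k-j)\kappa(j-i)\ell_i\le\kappa(k-i)\ell_i\le\kappa(k-j)\ell_j .
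\]
The series $\sum_{l\in\mathbb Z}\kappa(l)2^{-l}\sqrt{1+|l|}$ converges. Therefore
\begin{equation}\label{good}
\sum_{k}\ell_k\sqrt k\,2^{-k}\le C\sum_{k\text{ good}}\ell_k\sqrt k\,2^{-k}.
\end{equation}

Let $\psi:\R\to[0,1]$ be the $1$-Lipschitz function which vanishes outside $(0,10)$ and equals $1$ on $[1,9]$. For good $k$ put
\[
u_k=\psi\big((f-t_k)/\ell_k\big),\qquad J_k=(t_k,t_k+10\ell_k).
\]
Then $\Prob(u_k>0)\le2^{-k}$. Since $\ell_{k+1}\le8\ell_k$, we have $u_k=1$ on $\{t_{k+1}\le f\le t_{k+2}\}$, and this set has measure at least $2^{-k-2}$. Also $|\nabla u_k|\le|\nabla f|/\ell_k$. Thus Lemma~\ref{bump} gives
\begin{equation}\label{onelevel}
c\,\ell_k\sqrt k\,2^{-k}\le\E\big[|\nabla f|\one_{f\in J_k}\big].
\end{equation}

Suppose that $k_1<\dots<k_r$ are good and that their intervals have a common point. For $1<i<r$ we then have
\[
(3/2)^{i-1}\ell_{k_1}\le\ell_{k_i}\le t_{k_r}-t_{k_1}<10\,\ell_{k_1}.
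\]
Hence $r\le7$. All the intervals lie in $(t_m,\infty)$, so summing \eqref{onelevel} and using \eqref{good} finishes the proof.
\end{proof}

\subsection{The proof of Theorem~\ref{PS}}

Put
\[
a_k=\sqrt k\,\big(\ell_k(f)+\ell_k(-f)\big),\qquad A_k=\max_{j\le k}a_j,\qquad b_k=\sum_{j\le k}\frac{a_j}{\sqrt j}.
\]
Define $0=z_0<z_1<\cdots$ by $\gamma(|z|>z_k)=2^{-k}$. The shells $Z_k=\{z_{k-1}\le|z|<z_k\}$, $k\ge1$, have measure $2^{-k}$. Let $V=A_k$ on $Z_k$, and let $F_0(z)=\int_0^zV$. The sequence $A_k$ is eventually constant, so $F_0$ is Lipschitz. It is also odd and nondecreasing. We show that $F=\E f+C_0F_0$ works for a suitable absolute constant $C_0$.

\medskip
\emph{The first inequality in \eqref{ps}.} Let $\mu=t_1(f)$. Since $\Prob(f<\mu)<1/2$, we have $t_1(-f)\le-\mu$. It follows that
\[
\Prob(|f-\mu|>b_k)\le\Prob\big(f>t_{k+1}(f)\big)+\Prob\big(-f>t_{k+1}(-f)\big)\le2^{-k}.
\]
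So $|f-\mu|$ is stochastically dominated by a random variable which takes the value $b_k$ with probability $2^{-k}$, $k\ge1$.

The function $\Lambda(r)=\frac12(\Phi(\E f+r)+\Phi(\E f-r))$ is even and convex, hence nondecreasing for $r\ge0$. Let $\tilde f$ be an independent copy of $f$. Jensen's inequality, the symmetry of $f-\tilde f$, and convexity give
\begin{equation}\label{symm}
\E\Phi(f)\le\E\Lambda(f-\tilde f)\le\E\Lambda(2|f-\mu|)\le\sum_{k\ge1}2^{-k}\Lambda(2b_k).
\end{equation}

Conditionally on $Z_k$, the density of $|z|$ is at most $2^{k+1}I(2^{-k})\le C\sqrt k$. So the conditional mean of $|z|-z_{k-1}$ is at least $c/\sqrt k$. In particular $z_k-z_{k-1}\ge c/\sqrt k$. Therefore the conditional mean of $|F_0|$ on $Z_k$ is at least
\[
c\sum_{j\le k}\frac{A_j}{\sqrt j}\ge c\,b_k .
\]
Take $C_0=2/c$. By Jensen's inequality on each shell,
\[
\int\Phi(F)\,d\gamma=\int\Lambda(C_0|F_0|)\,d\gamma\ge\sum_{k\ge1}2^{-k}\Lambda(2b_k).
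\]
Together with \eqref{symm}, this is the required inequality.

\medskip
\emph{The second inequality in \eqref{ps}.} Let $\omega(s)$ be the integral over $[0,s]$ of the decreasing rearrangement of $|\nabla f|$. Lemma~\ref{levels}, applied to $f$ and to $-f$, gives
\[
\sum_{j\ge m}a_j2^{-j}\le C\omega(2^{-m})\qquad(m\ge1).
\]
As $\omega(s)/s$ is nonincreasing, we also get $a_j\le C2^j\omega(2^{-j})\le C2^m\omega(2^{-m})$ for $j\le m$. Thus $A_m\le C2^m\omega(2^{-m})$.

Let $B\subset\R$ have measure $\gamma(B)=s\in(2^{-m},2^{1-m}]$. The function $V$ is nondecreasing in $|z|$, and $A_k\le A_m+\sum_{m\le j\le k}a_j$ for $k\ge m$. Hence
\[
\int_BV\,d\gamma\le\sum_{k\ge m}A_k2^{-k}\le2^{1-m}A_m+2\sum_{j\ge m}a_j2^{-j}\le C\omega(s).
\]
So $F'=C_0V$ is weakly majorized by $K|\nabla f|$ for an absolute constant $K$. The Hardy--Littlewood--P\'olya theorem gives the second inequality in \eqref{ps}. This proves Theorem~\ref{PS}, and Corollary~\ref{reduction} follows at once. \qed

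\subsection{Bounded gradients: the proof of Theorem~\ref{exact}}

The argument is a semigroup interpolation, related to the covariance representations of \cite{BGH}. The missing chain rule is replaced by the trapezoid inequality for convex functions.

For $0\le t\le1$, let $P_t$ be the Markov operator which multiplies each monomial of degree $k$ by $t^k$. Put
\[
h=P_tf,\qquad u(y,t)=\E\Theta\big(y+\sqrt{1-t^2}\,Z\big).
\]
Each $u(\cdot,t)$ is an average of translates of $\Theta$, so it satisfies the same convexity assumptions. Write $u'$ and $u''$ for its gradient and Hessian in $y$. For $0<t<1$ we have $\partial_tu=-t\operatorname{tr}(\Sigma u'')$ and $t\,\partial_th=\sum_j\partial_jh$. Therefore
\begin{equation}\label{flow}
\frac d{dt}\E u(h,t)=-t\,\E\operatorname{tr}\big(\Sigma u''(h,t)\big)+\frac1t\sum_j\E\big\langle\partial_j[u'(h,t)],\partial_jh\big\rangle .
\end{equation}

Consider an edge in direction $j$ on which $h$ takes the values $y\pm v$. At both of its ends, the last inner product equals
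\[
\frac12\int_{-1}^1\langle u''(y+sv,t)v,v\rangle\,ds .
\]
The integrand is convex in $s$. So this quantity is at most $\frac12\sum_\pm\langle u''(y\pm v,t)v,v\rangle$, and \eqref{flow} gives
\begin{equation}\label{flow2}
\frac d{dt}\E u(h,t)\le\frac1t\,\E\operatorname{tr}\Big[u''(h,t)\Big(\sum_j\partial_jh\,(\partial_jh)^T-t^2\Sigma\Big)\Big].
\end{equation}

Next, $x_j\partial_jh=tP_t(x_j\partial_jf)$. By Jensen's inequality, for any $\theta\in\R^d$,
\[
\sum_j\langle\partial_jh,\theta\rangle^2\le t^2P_t\sum_j\langle\partial_jf,\theta\rangle^2\le t^2\langle\Sigma\theta,\theta\rangle .
\]
Since $u''\ge0$, the right side of \eqref{flow2} is nonpositive. Finally, $\E u(h,t)$ equals $\E\Theta(\E f+Z)$ at $t=0$ and $\E\Theta(f)$ at $t=1$. \qed

\subsection{The Bellman function of the two-point inequality}

Let $O:\R\times[0,\infty)\to\R$ be nonincreasing in its second variable. Define
\[
\mathbf M(x,y)=\sup\ \E\,O\Big(f,\sqrt{W_0^2+|W|^2}\Big).
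\]
The supremum is taken over all $n$, all $f$ with $\E f=x$, all lifts $W$ of $f$, and all real functions $W_0$ with $\E W_0=y$.

\begin{prop}\label{bellman}
$\mathbf M$ is the least admissible function which majorizes $O$.
\end{prop}

\begin{proof}
Constant functions show that $\mathbf M\ge O$. Multiplying $W_0$ by a number in $[0,1]$ shows that $\mathbf M$ is nonincreasing in $y$.

To check \eqref{twopoint}, put $y_\pm=\sqrt{a^2+(y\pm b)^2}$. Take any test data $(f^\pm,W_0^\pm,W^\pm)$ for the points $(x\pm a,y_\pm)$. After adding dummy variables, we may assume that they live on the same cube. Introduce a new first coordinate $\varepsilon=\pm1$ and set
\[
f=f^\varepsilon,\qquad W_0=\frac{y+\varepsilon b}{y_\varepsilon}\,W_0^\varepsilon,\qquad W=\Big(\frac{\varepsilon a}{y_\varepsilon}\,W_0^\varepsilon,\ W^\varepsilon\Big),
\]
with the convention $0/0=0$. Then $\E f=x$ and $\E W_0=y$. The first component of $W$ has conditional expectation $\varepsilon a=d_1f$ given $\varepsilon$, so $W$ is a lift of $f$. Also
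\[
W_0^2+|W|^2\le(W_0^\varepsilon)^2+|W^\varepsilon|^2 .
\]
Taking the supremum over the test data gives \eqref{twopoint}.

Now let $M\ge O$ be admissible. As observed in \cite{INV}, inequality \eqref{twopoint}, monotonicity and the triangle inequality imply that for any vectors $Y_\pm$
\[
\frac12\sum_\pm M\big(x\pm a,\sqrt{a^2+|Y_\pm|^2}\big)\le M\Big(x,\Big|\frac{Y_++Y_-}2\Big|\Big).
\]
For any lift of $f$ we have $W_n=d_nf=\partial_nf$. Consequently
\[
\E_nM\big(f,|(W_0,\dots,W_n)|\big)\le M\big(\E_nf,|(\E_nW_0,\dots,\E_nW_{n-1})|\big).
\]
Here $(\E_nW_1,\dots,\E_nW_{n-1})$ is a lift of $\E_nf$, so the step can be repeated. After $n$ steps we reach $M(\E f,\E W_0)$. Thus $\mathbf M\le M$.
\end{proof}

\subsection{Going back to the square function: the proof of Theorem~\ref{duality}}

In computing $\mathbf M(x,0)$ it is best to take $W_0=0$. So the equivalence of (a) and (b) is Proposition~\ref{bellman} with $O(x,y)=\Phi(x)-\Psi(y)$.

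\medskip
\emph{(c) implies (b).} Choose $g$ so that $\Phi(f)=fg-\Phi^*(g)$ pointwise. For any lift $W$ of $f$,
\[
\E[fg]-\E f\,\E g=\sum_j\E[W_j\,d_jg]\le\E[|W|\,Sg]\le\E\Psi(|W|)+\E\Psi^*(Sg).
\]
Hence $\E\Phi(f)-\E\Psi(|W|)\le\E f\,\E g-R^*(\E g)\le R(\E f)$.

\medskip
\emph{(b) implies (c).} Fix $g:\{-1,1\}^n\to\R$ with $\E\Phi^*(g)<\infty$, and fix $a$ with $R(a)<\infty$. Let $\eta\ge0$ be a function on the cube which vanishes where $Sg=0$. It is enough to prove that
\begin{equation}\label{goal}
a\,\E g-R(a)+\E[\eta\,Sg-\Psi(\eta)]\le\E\Phi^*(g),
\end{equation}
because (c) follows on taking the supremum over $a$ and $\eta$.

Put $Y=\eta/Sg$, with $Y=0$ where $Sg=0$. We would like to use $(Y\,d_jg)_j$ as a lift, but its conditional expectations need not be martingale differences. The error becomes negligible once we cut each step of $g$ into many small steps. This is a discrete version of the embedding used by Davis \cite{Da}.

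Write $d_jg=\alpha_j(x_1,\dots,x_{j-1})\,x_j$ and fix an integer $N$. Let $\varepsilon_1,\varepsilon_2,\dots$ be independent signs, with filtration $\mathcal G_i$. Run the corresponding random walk until it has moved by $\pm N$, and call the direction $x_1$. Restart it to obtain $x_2$, and continue for $n$ stages. Then $x=(x_1,\dots,x_n)$ is uniform. By symmetry, the durations $\tau_j$ of the stages are independent of $x$, and $\E\tau_j=N^2$.

Let $c_i=\alpha_j/N$ if step $i$ belongs to stage $j$, and let $c_i=0$ after the last stage. Then $c_i$ is $\mathcal G_{i-1}$-measurable, and
\begin{equation}\label{embed}
g(x)=\E g+\sum_ic_i\varepsilon_i,\qquad \E\Big[\sum_ic_i^2\,\Big|\,x\Big]=\sum_j\alpha_j^2=(Sg)^2(x).
\end{equation}
Put $Y_i=\E[Y(x)|\mathcal G_i]$ and
\[
f_m=a+\sum_{i\le m}Y_{i-1}c_i\varepsilon_i,\qquad W_i=\big(Y(x)-Y_i+Y_{i-1}\big)c_i\varepsilon_i .
\]
We have $\E[W_i|\mathcal G_i]=Y_{i-1}c_i\varepsilon_i$. So $(\E[W_i|\mathcal G_m])_{i\le m}$ is a lift of $f_m$ on $\{-1,1\}^m$. By (b) and Jensen's inequality,
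\[
\E[f_mg]-\E\Phi^*(g)\le\E\Phi(f_m)\le R(a)+\E\Psi(|W|),
\]
where $|W|^2=\sum_{i\ge1}W_i^2$. By \eqref{embed}, as $m\to\infty$,
\[
\E[f_mg]=a\,\E g+\E\Big[Y\sum_{i\le m}c_i^2\Big]\longrightarrow a\,\E g+\E[\eta\,Sg].
\]

It remains to estimate $\E\Psi(|W|)$. Let $\alpha=\max_j\|\alpha_j\|_\infty$. Then
\[
|W|\le Y\Big(\sum_ic_i^2\Big)^{1/2}+\frac\alpha N\Big(\sum_i(Y_i-Y_{i-1})^2\Big)^{1/2}.
\]
The last sum has expectation at most $\|Y\|_2^2$, and each value of $x$ has probability $2^{-n}$. Using \eqref{embed} again, we obtain
\[
\E\big[|W|^2\,\big|\,x\big]^{1/2}\le\eta(x)+\delta_N,\qquad \delta_N=2^{n/2}\alpha\|Y\|_2/N .
\]
The concavity of $\Psi(\sqrt t)$ now gives $\E\Psi(|W|)\le\E\Psi(\eta+\delta_N)$. Letting $N\to\infty$ proves \eqref{goal}. \qed

\section{Remarks and Applications}

\subsection{The constant $s_{p'}$: proof of Corollary~\ref{barrier}}

Apply Theorem~\ref{duality} with $\Phi(x)=c|x|^p$ and $\Psi(y)=y^p$. Take $R(0)=0$ and $R=\infty$ elsewhere, so that $R^*=0$.

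For $p=1$, condition (c) says that $|g|\le c$ implies $Sg\le1$. This is false, since a bounded martingale can oscillate for an arbitrarily long time.

For $p>1$ and $q=p'$, condition (c) reads
\[
c^{1/p}\|Sg\|_q\le\|g\|_q\qquad\text{for all }g .
\]
For $q\ge2$ the best constant in this inequality for dyadic martingales is $s_q$; see Davis \cite{Da}, Wang \cite{Wa} and \cite{INV}. This proves the first assertion.

For the second, put $\Delta=\sum_j\partial_j$ and $Ag=\nabla\Delta^{-1}(g-\E g)$. Then
\[
\E[(f-\E f)g]=\E\langle\nabla f,Ag\rangle,\qquad \|Ag\|_2\le\|g\|_2 .
\]
Han and Wang proved that $\|Ag\|_\infty\le\sqrt{\pi/2}\,\|g\|_\infty$ for real $g$. This is the dual form of \cite[Theorem~1.1]{HW} for the Euclidean gradient, and it gives $T_1>0$.

Let $e=\nabla f/|\nabla f|$, with $e=0$ where $\nabla f=0$. The scalar operator $g\mapsto\langle e,Ag\rangle$ has a real kernel, so the two bounds persist for complex $g$. By the Riesz--Thorin theorem, its norm on $L^{p'}$ is at most $(\pi/2)^{1/p-1/2}$. Hence
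\[
T_p\ge(2/\pi)^{1-p/2}\qquad(1\le p\le2).
\]
By Lemma~\ref{sturm}, this exceeds $s_{p'}^p$ for $1<p<2$. \qed

\subsection{What replaces the square function}

For $g\in L^1(\gamma)$ put
\[
Hg(z)=\frac1{\varphi(z)}\int_z^\infty\Big(g-\int g\,d\gamma\Big)\,d\gamma .
\]
The covariance of $F$ and $g$ is $\int F'\,Hg\,d\gamma$. Arguing as in the proof of (c)$\Rightarrow$(b), we see that the hypothesis of Corollary~\ref{reduction} follows from
\[
\int\Psi^*(|Hg|)\,d\gamma+R^*\Big(\int g\,d\gamma\Big)\le\int\Phi^*(g)\,d\gamma .
\]
This is condition (c) with a Hardy operator in place of $S$. The operator $H$ is bounded on $L^\infty$, and $S$ is not. This explains why $s_{p'}\to0$ as $p\to1$ while $T_p$ stays away from zero.

\subsection{Sobolev inequalities}

Rearrangement invariant Banach function norms are monotone under weak majorization. So Theorem~\ref{PS} shows that any inequality
\[
\Big\|F-\int F\,d\gamma\Big\|_{Y}\le B\,\|F'\|_{X}
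\]
between such norms on the Gaussian line implies $\|f-\E f\|_Y\le KB\|\nabla f\|_X$ on every cube. In particular, all the optimal Gaussian embeddings of Cianchi and Pick \cite{CP} hold on the cube, with one loss factor for all of them.

Likewise, the Maurey--Pisier inequality \cite{Ps} states that
\[
\int\Phi\Big(F-\int F\,d\gamma\Big)\,d\gamma\le\int\Psi(|F'|)\,d\gamma,\qquad \Psi(y)=\E\Phi\big(\tfrac\pi2\,yG\big).
\]
Therefore, for every convex $\Phi$, and with $G$ independent of $f$,
\[
\E\Phi(f-\E f)\le\E\Phi\big(\tfrac\pi2K|\nabla f|\,G\big).
\]

\subsection{Moments and tails: proof of Corollary~\ref{tails}}

Apply Theorem~\ref{exact} to $f-\E f$ with $d=1$ and $\Sigma=1$. The choice $\Theta(y)=|y|^p$, $p\ge3$, gives the moment bound. Normalized sums of the coordinates show that it is sharp.

The tail bound follows by the argument of Pinelis \cite{Pi}. The Gaussian tail is log-concave. So, with $\lambda=\varphi(r)/\Prob(G\ge r)$, we have
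\[
\Prob(G\ge y)\le\Prob(G\ge r)\,e^{-\lambda(y-r)}\qquad\text{for all }y .
\]
Take $s=r-3/\lambda$ and $\Theta(y)=(y-s)_+^3$. Then
\[
\frac{27}{\lambda^3}\,\Prob(f-\E f\ge r)\le\E(G-s)_+^3=3\int_s^\infty(y-s)^2\,\Prob(G\ge y)\,dy\le\frac{6e^3}{\lambda^3}\,\Prob(G\ge r).
\]
This is the required estimate. \qed

We do not know whether the moment bound extends to $2<p<3$. For linear $f$ it does, by Haagerup's theorem \cite{Ha}.

\appendix
\section{Appendix}

\begin{lemma}\label{sturm}
For $q>2$ we have $s_q^2\le\dfrac5{2q+1}<\Big(\dfrac2\pi\Big)^{1-2/q}$.
\end{lemma}

\begin{proof}
The even function $D_q(x)=e^{-x^2/4}\,{}_1F_1(-\frac q2,\frac12,\frac{x^2}2)$ solves
\[
D_q''+\Big(q+\frac12-\frac{x^2}4\Big)D_q=0,
\]
and $D_2(x)=e^{-x^2/4}(1-x^2)$. Put $\lambda^2=(2q+1)/5>1$. The function $D_2(\lambda x)$ solves the same equation as $D_q$, but with the smaller coefficient $q+\frac12-\lambda^4x^2/4$, and it vanishes at $\pm1/\lambda$. Sturm's comparison theorem gives $s_q\le1/\lambda$. Finally,
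\[
\log\frac{2q+1}5\ge1-\frac5{2q+1}\ge\frac45\Big(1-\frac2q\Big)>\Big(1-\frac2q\Big)\log\frac\pi2 . \qedhere
\]
\end{proof}

\end{document}
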